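\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\LS}[2]{#1(\!(#2)\!)}

\begin{document}

\title[On the size of arc fibers]{On the size of arc fibers and the integrality of maps of arc spaces}
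\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18; Secondary 13B22, 14B25.}
\keywords{Arc space, quasi-finite morphism, multiplicity, integral morphism.}

\begin{abstract}
Chiu, de Fernex, and Docampo proved that a quasi-finite morphism $f$ of
separated quasi-compact schemes over a perfect field induces a map of arc spaces
$f_\infty$ whose fibers are topologically finite, and finite and reduced away
from the arcs in the ramification locus. We extend their theorem to an arbitrary
base, remove separatedness, and bound the scheme structure at every arc: modulo
$t^n$, the multiplicity is at most the $n$-th power of the multiplicity of $f$
at the generic point of the arc. This bound is sharp. For schemes of finite type
over any field, we then determine exactly when $f_\infty$ is an integral
morphism, which settles a question on radicial morphisms in characteristic zero.
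Finally, in characteristic zero we drop quasi-finiteness, and bound the number
of irreducible components of the fibers of $f_\infty$ by a polynomial of optimal
degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results on degrees of arc fibers}

A morphism of schemes $f\colon X\to Y$ induces a morphism of arc spaces
$f_\infty\colon X_\infty\to Y_\infty$. As in \cite{CdFD}, we call the schemes
$F_\beta=f_\infty^{-1}(\beta)$ the \emph{arc fibers} of $f$. How large are they?

Chiu, de Fernex, and Docampo gave an answer when the ground field is perfect,
$f$ is quasi-finite, and $X$ is separated and quasi-compact
\cite[Theorem~6.1]{CdFD}. The arc fibers are then finite discrete spaces of
bounded cardinality, and they are finite reduced schemes away from the arcs
contained in the ramification locus. At the remaining arcs they are not even
locally of finite type \cite[Theorem~7.3]{CdFD}. More recently, Docampo, Miller,
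and Overton-Walker showed, for schemes essentially of finite type over any field,
that the residue field extension is finite and separable at arcs not contained
in the ramification locus \cite[Theorem~I]{DMO26}.

Our first result controls the scheme structure at all arcs. An arc fiber is the
inverse limit of its \emph{truncations} $F_\beta^{[n]}$, its scheme-theoretic
images under reduction modulo $t^n$. Suppose that $x\in X$ is isolated in the
fiber over $y=f(x)$. The geometric fiber has $s_x=[k_x:k_y]_{\rm sep}$ points
above $x$, all of the same length $\mu_x$, and $\mu_x=1$ exactly when $f$ is
unramified at $x$. For a finite fiber, we put $d_y=\sum_{x\mapsto y}s_x$. We
write $\beta(0)$ and $\beta(\eta)$ for the special and generic points of an arc.

\begin{introtheorem}[Theorem \ref{t:global}]\label{A}
Let $f\colon X\to Y$ be a quasi-finite morphism of schemes over an arbitrary
base scheme. Let $\beta\in Y_\infty$ and $y=\beta(\eta)$. Put $\nu=1$ if $f$ is
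separated, and $\nu=d_{\beta(0)}$ otherwise.
\begin{enumerate}
\item $F_\beta$ is discrete and has at most $\nu d_y$ geometric points.
\item For every $n\ge1$, the scheme $F_\beta^{[n]}$ is finite over $k_\beta$, and
\[
\deg F_\beta^{[n]}\le \nu\sum_{x\in f^{-1}(y)}s_x\,\mu_x^{\,n}.
\]
\item $F_\beta$ is \'etale over $k_\beta$ at a point $\alpha$ if and only if $f$
is unramified at $\alpha(\eta)$.
\end{enumerate}
\end{introtheorem}

If $X$ is quasi-compact, the fibers of $f$ have bounded degree
\cite[Tag 03JA]{Stacks}, so these bounds are uniform in $\beta$. Thus
Theorem~\ref{A} contains \cite[Theorem~6.1]{CdFD}.

The exponential growth is unavoidable. Let $\alpha$ be an arc with coefficients
in a field $K$, let $F$ be the arc fiber through it, taken over $K$, and let
$\ell_n(\alpha)$ be the dimension of the subalgebra of $\cO_{F,\alpha}$ formed
by the functions pulled back from $F^{[n]}$.

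\begin{introtheorem}[Theorem \ref{t:local}]\label{B}
Assume that $f$ is quasi-finite at $x=\alpha(\eta)$, and let
$e=\dim(\Omega_{X/Y}\otimes k_x)$. Then $\ell_n(\alpha)\le\mu_x^n$, and
$\ell_n(\alpha)$ grows exponentially whenever $e\geq1$. If $K$ has
characteristic zero, then
\[
(e+1)^n\le\ell_n(\alpha)\le\mu_x^{\,n},
\]
both bounds are sharp, and $\ell_n(\alpha)^{1/n}$ tends to $\mu_x$ whenever $e=1$.
\end{introtheorem}

The closest earlier results are due to Ait El Manssour and Pogudin. They computed
$\ell_n$ in characteristic zero for the fat points defined by $(x^\mu)$
\cite{AP21} and by $(x_1,\dots,x_e)^2$ \cite{AP24}. Our lower bounds in
characteristic zero are deduced from their formulas. The upper bound does not
use them.

\subsection{Integrality}

Since quasi-finiteness of $f$ is reflected in the fibers of $f_\infty$, one may
ask whether finiteness of $f$ makes $f_\infty$ integral. It does not in general,
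as $f_\infty$ need not be closed (see \cite{Ish07}). In positive characteristic,
Benito, Piltant, and Reguera proved integrality for finite radicial morphisms of
varieties over a perfect field \cite[Lemma~4.2]{BPR18}. The same statement in
characteristic zero is recorded as open in \cite[Remark~4.3]{BPR18} and
\cite[Remark~6.7]{CdFD}.

We give a criterion for all morphisms. Say that a finite morphism \emph{splits
along} an arc $\Spec K[[t]]\to Y$, with $K$ algebraically closed, if all residue
fields of $X\times_Y\Spec\LS Kt$ are purely inseparable over $\LS Kt$.

\begin{introtheorem}[Theorem \ref{t:integral}]\label{C}
Let $f\colon X\to Y$ be a morphism of schemes of finite type over any field.
Then $f_\infty$ is integral if and only if $f$ is finite and splits along every arc.
\end{introtheorem}

In characteristic zero, the splitting condition says that the bound in
Theorem~\ref{A}(1) is attained for every $\beta$. Finite radicial morphisms
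satisfy it, so the question above has a positive answer. It also holds for some
ramified covers of normal varieties (Example~\ref{e:cone}).

\subsection{Fibers of positive dimension}

If $f$ is not quasi-finite, the natural substitute for the cardinality of an arc
fiber is its number of irreducible components. This number can be unbounded, but
its growth is governed by the dimension of the fibers of $f$.

\begin{introtheorem}[Theorem \ref{t:components}]\label{D}
Let $f\colon X\to Y$ be a morphism of schemes of finite type over an
algebraically closed field of characteristic zero, with fibers of dimension at
most $r$. There are a constant $C$ and finitely many closed subschemes
$Z_i\subset Y$ such that the geometric fiber of $f_\infty$ over any $\beta$ has
at most
\[
C\,(1+N(\beta))^r
\]
irreducible components, where $N(\beta)$ is the sum of those orders of contact
$\ord_\beta(Z_i)$ that are finite. The exponent $r$ cannot be lowered.
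\end{introtheorem}

The boundedness of cardinalities in \cite[Theorem~6.1]{CdFD} corresponds to $r=0$.

\subsection{Closing remarks}

The upper bounds in Theorems \ref{A} and \ref{B} come from evaluating an arc at
$n$ distinct points and letting the points collide. This idea underlies the
fusion products of Feigin and Loktev \cite{FL99}, and a related degeneration is
used for the ideal $(x^\mu)$ in \cite{AP21}. Theorem~\ref{C} relies on Temkin's
inseparable local uniformization \cite{Tem13} and on a criterion of Kerz and
Schmidt \cite{KS10}. Its radicial case in characteristic zero can also be derived
from the seminormality of power series rings \cite{BN83}. Theorem~\ref{D} uses
weak toroidalization \cite{AK00,ADK13}, which Denef applied to similar lifting
problems in \cite{Den16}.

We do not know whether Theorem~\ref{D} holds in positive characteristic for
general $r$. The finiteness statement we prove for all $r$ and all
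characteristics is the bound on Hilbert functions in Theorem~\ref{t:interpolation}.

\section{Preliminaries on arcs and Greenberg schemes}

Fix a base scheme $S$. The jet scheme $X_m$ of an $S$-scheme $X$ represents the
functor $\Spec C\mapsto\Hom_S(\Spec C[t]/(t^{m+1}),X)$. The projections
$X_m\to X$ are affine, and $X_\infty=\varprojlim X_m$; see \cite{Voj07}. If $C$
is a local ring over $S$, then $X_\infty(C)=\Hom_S(\Spec C[[t]],X)$. When $C=K$
is a field we speak of \emph{$K$-valued arcs}, and we write $L=\LS Kt$. An arc
is \emph{geometric} if $K$ is algebraically closed.

Let $f\colon X\to Y$ be locally of finite type, and let $\beta$ be a $K$-valued
arc on $Y$. We put $F=X_\infty\times_{Y_\infty}\Spec K$, and let $F^{[n]}$ be the
scheme-theoretic image of $F$ in $X_{n-1}\times_{Y_{n-1}}\Spec K$. Both
constructions commute with extensions of $K$. For $K=k_\beta$ they give $F_\beta$
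and $F_\beta^{[n]}$.

The scheme $F$ is the Greenberg scheme of $\cX=X\times_Y\Spec K[[t]]$, and has
the following local description. For a finitely generated $K[[t]]$-algebra $A$,
let $G(A)$ be the $K$-algebra such that
\[
\Hom_K(G(A),C)=\Hom_{K[[t]]}(A,C[[t]])
\]
for all $K$-algebras $C$. We write the universal map $A\to G(A)[[t]]$ as
$a\mapsto a(t)=\sum_ja^{(j)}t^j$. Let $G_n(A)\subset G(A)$ be the subalgebra
generated by the $a^{(j)}$ with $j<n$; it is enough to let $a$ range over
generators of $A$. As $\Spec A$ ranges over the affine open subsets of $\cX$,
the schemes $\Spec G(A)$ and $\Spec G_n(A)$ form open covers of $F$ and
$F^{[n]}$. A surjection $A\to A'$ induces surjections $G_n(A)\to G_n(A')$. We
put $A_L=A[1/t]$.

\begin{lemma}\label{l:idempotent}
If $C$ is a $K$-algebra, then every idempotent of $\LS Ct$ belongs to $C$.
\end{lemma}

\begin{proof}
The inclusion and the substitution $t\mapsto t(1+\tau)$ are two ring maps
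$\LS Ct\to\LS Ct[[\tau]]$ that agree modulo $\tau$. Hence they agree on any
idempotent $\sum\epsilon_jt^j$, which gives $\epsilon_j((1+\tau)^j-1)=0$. For
$j\ne0$, the second factor is a nonzero element of $K[[\tau]]$, so $\epsilon_j=0$.
\end{proof}

\section{An interpolation bound}

In this section we compare $F^{[n]}$ with the $n$-fold product of the generic
fiber of $\cX$. No quasi-finiteness is needed. Write $A=K[[t]][x_1,\dots,x_N]/I$,
filter $A_L$ by degree in the $x_l$, and let $h(d)$ be the dimension over $L$ of
the $d$-th graded piece. Let $G_n(A)_{\le d}$ be the span of the monomials of
degree at most $d$ in the $x_l^{(j)}$ with $j<n$.

\begin{theorem}\label{t:interpolation}
For all $n\geq1$ and $d\geq0$,
\[
\dim_KG_n(A)_{\le d}\le\sum_{d_1+\dots+d_n\le d}h(d_1)\cdots h(d_n).
\]
In particular, if $A_L$ is finite over $L$, then $\dim_KG_n(A)\le(\dim_LA_L)^n$.
\end{theorem}

Comparing orders of growth in $d$, one also recovers the bound
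$\dim G_n(A)\le n\dim A_L$ on Krull dimensions; compare \cite[Lemma~4.3]{DL99}.

\begin{proof}
Write $G=G(A)$, and let $z$ be a variable. For $i=1,\dots,n$, substituting $z^i$
for $t$ gives a ring map $A_L\to\LS Gz$, $a\mapsto a(z^i)$, which sends $L$ into
$\LS Kz$. Choose monomials $b_\lambda$ in the $x_l$ that form a basis of $A_L$
adapted to the filtration, so that $h(d)$ of them have degree $d$. Let
$W\subset\LS Gz$ be the $\LS Kz$-span of the products
\[
b_{\lambda_1}(z)\,b_{\lambda_2}(z^2)\cdots b_{\lambda_n}(z^n),
\qquad \textstyle\sum_i\deg b_{\lambda_i}\le d.
\]
The dimension of $W$ is at most the right-hand side in the statement. Moreover,
$W$ contains every polynomial of degree at most $d$ in the elements $x_l(z^i)$
with coefficients in $\LS Kz$.

For $0\le j<n$, consider the divided difference
\[
\delta_j(x_l)=\sum_{i=1}^{j+1}
\frac{x_l(z^i)}{\prod_{1\le i'\le j+1,\ i'\ne i}(z^i-z^{i'})}
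=\sum_{m\ge j}x_l^{(m)}H_{m-j}(z,z^2,\dots,z^{j+1}),
\]
where $H_m$ is the complete symmetric polynomial of degree $m$. The first
expression is linear in the $x_l(z^i)$. The second shows that $\delta_j(x_l)$
lies in $G[[z]]$ and reduces to $x_l^{(j)}$ modulo $z$. Hence every element of
$G_n(A)_{\le d}$ is the reduction of an element of $W\cap G[[z]]$.

Finally, elements of $G[[z]]$ whose reductions are linearly independent over $K$
are linearly independent over $\LS Kz$. Indeed, a nontrivial relation can be
scaled so that its coefficients lie in $K[[z]]$ and one of them is a unit, and
then reduced modulo $z$. Thus $\dim_KG_n(A)_{\le d}\le\dim W$.
\end{proof}

\section{Local multiplicities of arc fibers}

We now localize Theorem~\ref{t:interpolation} at an arc and complement it with
lower bounds.

\begin{theorem}\label{t:local}
Let $f\colon X\to Y$ be locally of finite type, and let $\alpha$ be a $K$-valued
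arc on $X$ such that $f$ is quasi-finite at $x=\alpha(\eta)$. Let $F$ be the
fiber over $f\circ\alpha$, and put $e=\dim(\Omega_{X/Y}\otimes k_x)$.
\begin{enumerate}
\item The point $\alpha$ is open in $F$, and $\ell_n(\alpha)\le\mu_x^n$.
\item If $e\ge1$, then $\ell_n(\alpha)\ge\bigl(\frac{1+\sqrt5}2\bigr)^n$.
\item If $\operatorname{char}K=0$, then $\ell_n(\alpha)\ge(e+1)^n$.
\item If $\operatorname{char}K=0$ and $e=1$, then there is a constant $c$ such
that $\ell_n(\alpha)\ge\mu_x^{n-c}$ for all $n>c$.
\end{enumerate}
\end{theorem}

For (3) and (4) we use two formulas, valid in characteristic zero
\cite[Theorem~3.1]{AP21}, \cite[Theorem~3.3]{AP24}:
\begin{equation}\label{eq:AP}
\begin{aligned}
\dim_KG_n\bigl(K[[t]][w]/(w^\mu)\bigr)&=\mu^n,\\
\dim_KG_n\bigl(K[[t]][w_1,\dots,w_e]/(w_1,\dots,w_e)^2\bigr)&=(e+1)^n.
\end{aligned}
\end{equation}

\begin{example}\label{e:sharp}
Let $f\colon\A^1\to\A^1$ be the $\mu$-th power map, and let $\alpha$ be the
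constant arc at the origin. In characteristic zero, $\ell_n(\alpha)=\mu^n$ by
\eqref{eq:AP}. The same holds in characteristic $p$ when $\mu$ is a power of $p$,
since the fiber is then defined by the equations $(w^{(j)})^\mu=0$. So equality
holds in Theorem~\ref{A}(2) for all $n$. The second formula in \eqref{eq:AP}
gives equality in (3) for every $e$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:local}]
The arc $\alpha$ is a section of $\cX$. Choose an affine open set
$\Spec A\subset\cX$ containing it. The generic point of the section is an
isolated $L$-rational point of $\Spec A_L$. Its local ring is therefore a direct
factor $B=\epsilon A_L$, where $\epsilon$ is an idempotent, and $\dim_LB=\mu_x$.
Let $\bar A$ be the image of $A$ in $B$, so that $\bar A_L=B$.

Since $C[[t]]\to\LS Ct$ is injective, a $K[[t]]$-algebra map $A\to C[[t]]$
factors through $\bar A$ if and only if the induced map $A_L\to\LS Ct$ sends
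$\epsilon$ to $1$. By Lemma~\ref{l:idempotent}, $\epsilon(t)$ is an idempotent
of $G(A)$. Hence $\Spec G(\bar A)$ is open and closed in $\Spec G(A)$.

The section gives a decomposition $\bar A=K[[t]]\oplus\fn$, where the ideal
$\fn$ lies in the maximal ideal of $B$ and so is nilpotent. For a field $K'$
over $K$, every map $\bar A\to K'[[t]]$ kills $\fn$. Thus $\alpha$ is the only
point of $\Spec G(\bar A)$. It follows that $\alpha$ is open in $F$, that
$\cO_{F,\alpha}=G(\bar A)$, and that
\[
\ell_n(\alpha)=\dim_KG_n(\bar A).
\]
Now (1) follows from Theorem~\ref{t:interpolation}.

The $K[[t]]$-module $\fn/\fn^2$ is finitely generated of rank $e$. Dividing out
$\fn^2$ and then the torsion, we obtain a surjection from $\bar A$ onto
$K[[t]][w_1,\dots,w_e]/(w_1,\dots,w_e)^2$. Together with \eqref{eq:AP}, this
gives (3).

If $e\geq1$, it follows in any characteristic that $G_n(\bar A)$ surjects onto
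the quotient $Q$ of $K[w^{(0)},\dots,w^{(n-1)}]$ by the coefficients of
$w(t)^2$, where $w(t)=\sum_{j<n}w^{(j)}t^j$. We describe the dual of $Q$ as in
\cite{SF94}. The rule $\theta\mapsto\theta(w(z_1)\cdots w(z_d))$ identifies the
linear forms on homogeneous polynomials of degree $d$ in the $w^{(j)}$ with the
symmetric polynomials in $z_1,\dots,z_d$ of degree less than $n$ in each
variable. A form factors through $Q$ exactly when its polynomial vanishes for
$z_1=z_2$. This holds for the product of $\prod_{i<j}(z_i-z_j)^2$ with any
symmetric polynomial of degree at most $n+1-2d$ in each variable. Hence
\[
\ell_n(\alpha)\ge\dim_KQ\ge\sum_{0\le 2d\le n+1}\binom{n+1-d}{d}.
\]
The sum is the $(n+2)$-th Fibonacci number, and (2) follows.

For (4), choose $v\in\fn$ generating the maximal ideal of $B$, so that
$B=L[v]/(v^{\mu_x})$. As $\fn$ is a finite $K[[t]]$-module, for large $c$ we have
$\bar A\subset A'=K[[t]][w]/(w^{\mu_x})$, where $w=v/t^c$. The induced map
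$G(\bar A)\to G(A')$ sends $v^{(j+c)}$ to $w^{(j)}$. So the image of
$G_n(\bar A)$ contains $G_{n-c}(A')$, and we conclude by \eqref{eq:AP}.
\end{proof}

\section{Degrees of arc fibers}

Here we prove Theorem~\ref{A}, under a finiteness assumption that involves at
most two fibers of $f$.

\begin{theorem}\label{t:global}
Let $f\colon X\to Y$ be a morphism of $S$-schemes, locally of finite type, and
let $\beta\in Y_\infty$. Assume that the fiber of $f$ over $y=\beta(\eta)$ is
finite, and that either $f$ is separated or the fiber over $\beta(0)$ is finite
too. Then assertions {\rm(1)--(3)} of Theorem~\ref{A} hold.
\end{theorem}

\begin{proof}
Let $K$ be an algebraically closed extension of $k_\beta$, and put
$F=F_\beta\times_{k_\beta}K$. A $K$-point of $F$ is a section of $\cX$, and it
restricts to an $L$-point of $f^{-1}(y)$ over $k_y$. There are at most $s_x$ such
$L$-points above a given $x$. If $f$ is separated, a section is determined by
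this restriction. In general it is determined by this restriction together with
its special point, because sections with the same special point lie in a common
affine open set. There are at most $d_{\beta(0)}$ possible special points. In
either case, at most $\nu s_x$ points $\alpha\in F(K)$ satisfy $\alpha(\eta)=x$.

This bound holds for every $K$, so all residue fields of $F_\beta$ are algebraic
over $k_\beta$. Thus $F_\beta$ is a finite space whose points are closed, and (1)
follows.

Now take $K=\overline{k_\beta}$. Every point of $F$ is $K$-rational, and $F$ is
the disjoint union of the spectra of its local rings. In each affine chart,
$G_n(A)$ embeds in the product of its images in these local rings. Hence
$F^{[n]}$ is finite, and Theorem~\ref{t:local}(1) gives
\[
\deg F_\beta^{[n]}=\deg F^{[n]}\le\sum_{\alpha\in F(K)}\ell_n(\alpha)
\le\nu\sum_{x\in f^{-1}(y)}s_x\mu_x^n.
\]

Finally, $\dim_K\cO_{F,\alpha}=\sup_n\ell_n(\alpha)$. By Theorem~\ref{t:local},
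this dimension is $1$ if $f$ is unramified at $\alpha(\eta)$ and infinite
otherwise. Since being \'etale descends from $K$ to $k_\beta$, we obtain (3).
\end{proof}

\begin{example}
The factor $\nu$ is needed. Take $d$ distinct lines through the origin of the
plane, each projecting isomorphically to $Y=\A^1$. Let $X$ be obtained by gluing
$d$ copies of their union along the complement of the origin. Every geometric
fiber of $X\to Y$ has $d$ points, and the arc $\beta=t$ has $d^2$ lifts.
\end{example}

\section{The integrality of $f_\infty$}

From now on, schemes are of finite type over a field $k$, and arc spaces are
taken over $k$.

\begin{theorem}\label{t:integral}
For a morphism $f\colon X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f_\infty$ is integral;
\item $f$ is finite and splits along every geometric arc on $Y$;
\item $f$ is finite and splits along every $\bar k$-valued arc on $Y$.
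\end{enumerate}
\end{theorem}

\begin{corollary}
If $f$ is finite and radicial, then $f_\infty$ is integral and radicial. If
moreover $f$ is surjective and $\operatorname{char}k=0$, then $f_\infty$ is a
universal homeomorphism.
\end{corollary}

\begin{proof}
A radicial morphism satisfies the splitting condition. It is also injective on
$\LS Kt$-points, and hence, being separated, on $K[[t]]$-points. In the
surjective case in characteristic zero, every $\LS Kt$-point of $Y$ lifts to $X$,
so every arc lifts by properness. Finally, a surjective integral radicial
morphism is a universal homeomorphism.
\end{proof}

\begin{example}\label{e:cone}
Let $k=\bar k$, let $E'\to E$ be an \'etale isogeny of elliptic curves of degree
greater than one, and fix an ample line bundle on $E$. Let $f\colon X\to Y$ be
the finite morphism between the normal cones defined by this bundle and its
pullback. It is totally ramified at the vertex, and it becomes \'etale on the
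resolutions obtained as total spaces of the dual bundles. An arc on $Y$ either
lifts to the resolution or is constant at the vertex, and in both cases $f$
splits along it. So $f_\infty$ is integral, although it is not of finite type by
\cite[Theorem~7.3]{CdFD}.
\end{example}

We prove necessity first. The argument uses the translated arc $\beta(s+t)$,
a classical device that also appears in \cite[Section~3]{CdFD}.

\begin{proof}[Proof of {\rm(1)}$\Rightarrow${\rm(2)} in Theorem \ref{t:integral}]
Constant arcs give closed immersions $X\to X_\infty$ and $Y\to Y_\infty$
compatible with $f$. Hence $f$ is integral, and so finite. We may assume that
$Y=\Spec R$ and $X=\Spec A$.

Let $\beta$ be a geometric arc, and let $M$ be a residue field of $A\otimes_RL$.
In characteristic $p$ we have $L^{1/q}=\LS K{t^{1/q}}$ for every power $q$ of
$p$, and $ML^{1/q}$ is separable over $L^{1/q}$ for large $q$. After replacing
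$\beta(t)$ by $\beta(t^q)$, it is therefore enough to show that $M=L$ when $M/L$
is separable.

Let $\Omega$ be an algebraic closure of $\LS Ks$, and let $V$ be its valuation
ring, whose residue field is $K$. The substitution $t\mapsto s+t$ defines maps
$K[[t]]\to V[[t]]$ and $L\to\Omega[[t]]$. By Hensel's lemma, the second one
extends to $M$. The composite $A\to M\to\Omega[[t]]$ sends $R$ into $V[[t]]$.
Since $f_\infty$ is integral and $V$ is integrally closed, it also sends $A$
into $V[[t]]$. As $M$ is generated by $A$ and $L$, its image lies in
$V[[t]][(s+t)^{-1}]$. Reducing coefficients modulo the maximal ideal of $V$, we
obtain an $L$-algebra map $M\to L$. Thus $M=L$.
\end{proof}

The converse requires two lemmas. The first passes from arcs to arbitrary
valuations.

\begin{definition}
A finite field extension $E'/E$ is \emph{unramified over} a valuation ring $\cO$
of $E$ if $E'$ is the generic fiber of a finite \'etale $\cO$-algebra.
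\end{definition}

That algebra is then the integral closure of $\cO$ in $E'$. The property is
stable under base change: if $E_1\supset E$ is a field with a valuation ring
$\cO_1\supset\cO$, then every factor of $E'\otimes_EE_1$ is unramified over $\cO_1$.

\begin{lemma}\label{l:valuations}
Let $k=\bar k$, and let $R\subset A$ be a finite, generically \'etale extension
of finitely generated domains that splits along every $k$-valued arc. Then
$\Frac A$ is unramified over every valuation ring $\cO$ of $\Frac R$ containing $R$.
\end{lemma}

\begin{proof}
By Temkin's theorem \cite[Theorem~1.3.2]{Tem13}, there is a smooth affine variety
$W$, dominating $\Spec R$, such that $k(W)$ is finite and purely inseparable over
$\Frac R$ and the unique extension $\cO_1$ of $\cO$ to $k(W)$ has a center on
$W$. The pullback of $\Spec A$ to $W$ is \'etale over a dense open set $U$.

Let $\widetilde C$ be the normalization of a curve in $W$ that meets $U$. The
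completion of $\widetilde C$ at any closed point is a $k$-valued arc, along which
the cover splits. So the induced cover of $\widetilde C\times_WU$ extends to a
finite \'etale cover of $\widetilde C$. By \cite[Proposition~4.1]{KS10}, a finite
\'etale cover of a dense open subset of a smooth variety that has this property
for all curves extends to a finite \'etale cover of the whole variety.

Pulling back the extended cover, we see that $\Frac A\otimes_{\Frac R}k(W)$ is
unramified over $\cO_1$. The map $\Spec\cO_1\to\Spec\cO$ is a universal
homeomorphism, so the lemma follows from the topological invariance of finite
\'etale covers.
\end{proof}

For the second lemma, let $K$ be an algebraically closed field, complete for a
valuation of rank one, with valuation ring $V$, maximal ideal $\fm$, and residue
field $\kappa$. Let $T=K\langle\tau\rangle$ be the Tate algebra, and put
$E=\Frac T$ and $T^\circ=V\langle\tau\rangle$. Let $T^+\subset T^\circ$ be the
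subring of elements whose reduction in $\kappa[\tau]$ is constant. Recall that
$T$ is a principal ideal domain in which every nonzero ideal is generated by a
monic polynomial in $V[\tau]$, and that one can divide with remainder by such
polynomials \cite[Section~5.2]{BGR84}. The valuation ring $\cO\subset E$ of the
Gauss norm has residue field $\cO/\fm\cO=\kappa(\tau)$, and $T\cap\cO=T^\circ$.

\begin{lemma}\label{l:disc}
If a finite field extension $E'/E$ is unramified over every valuation ring of
$E$ containing $T^+$, then $E'=E$.
\end{lemma}

\begin{proof}
Let $d=[E':E]$, and let $T'$ and $\cO'$ be the integral closures of $T$ and $\cO$
in $E'$. By hypothesis they are finite \'etale over $T$ and $\cO$. The preimage
in $\cO$ of the local ring of any closed point of $\mathbb P^1_\kappa$ is a
valuation ring containing $T^+$. Hence the \'etale $\kappa(\tau)$-algebra
$\cO'/\fm\cO'$ is unramified over all of $\mathbb P^1_\kappa$. Since the
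projective line is simply connected, $\cO'/\fm\cO'\simeq\kappa(\tau)^d$.

Put $M=T'\cap\cO'$, and let $\widetilde M$ be its image in $\kappa(\tau)^d$.
Elements of $M$ have characteristic polynomials with coefficients in
$T\cap\cO=T^\circ$, so $\widetilde M\subset\kappa[\tau]^d$. Every element of
$\cO'$ is carried into $M$ by multiplication by some monic polynomial in
$V[\tau]$, so $\widetilde M$ spans $\kappa(\tau)^d$. Thus $\widetilde M$ is free
of rank $d$ over $\kappa[\tau]$. Lift a basis to $m_1,\dots,m_d\in M$. By
Nakayama's lemma, these form a basis of $\cO'$ over $\cO$.

We claim that they also generate $T'$ over $T$. If not, division with remainder
gives a nonzero element $m=\sum(a_i/b)m_i$ of $T'$, where $b\in V[\tau]$ is monic
and the $a_i\in K[\tau]$ have smaller degree than $b$. Scale $m$ so that the
largest Gauss norm of the $a_i$ is $1$. Then $m\in M$, so each reduction
$\widetilde a_i/\widetilde b$ is a polynomial. This forces all the
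$\widetilde a_i$ to vanish, a contradiction.

It follows that $M$ is free over $T^\circ$ with basis $m_1,\dots,m_d$. The
discriminant of this basis is a unit in both $T$ and $\cO$, hence in $T^\circ$.
So $M/\fm M=\widetilde M$ is \'etale over $\kappa[\tau]$. It is therefore normal,
and equal to $\kappa[\tau]^d$. For any nonzero $\pi\in\fm$, the ring $M$ is
$\pi$-adically complete and $\fm M/\pi M$ is a nil ideal. Hence idempotents lift
from $\widetilde M$ to $M$. As $M$ is a domain, $d=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:integral}]
Clearly (2) implies (3). Assume (3). We may suppose that $k=\bar k$,
$Y=\Spec R$, and $X=\Spec A$. Then $f_\infty$ is affine, so it is integral as
soon as it satisfies the valuative criterion for universal closedness
\cite[Tags 01KF and 01WM]{Stacks}.

Let $V\supset k$ be a valuation ring with fraction field $K$, and let
$\alpha\colon A\to K[[t]]$ be a $k$-algebra map with $\alpha(R)\subset V[[t]]$.
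Let $V'\subset K$ be the $V$-algebra generated by the coefficients of the
elements of $\alpha(A)$. We must show that $V'=V$. Suppose not.

The ring $V'$ is the localization of $V$ at a non-maximal prime $\fp$. Replacing
$V$ by $V/\fp$ and $\alpha$ by its reduction modulo $\fp V_\fp$, we may assume
that
\[
V'=K\ne V.
\]
Next, replace $R$ and $A$ by their images, so that $R\subset A\subset K[[t]]$.
In characteristic $p$, further replace $A$ by $R[a^q\mid a\in A]$, for a large
power $q$ of $p$. This does not change $V'$, because every ring between $V$ and
$K$ is integrally closed. Both replacements preserve condition (3), and
$R\subset A$ is now generically \'etale.

We reduce to rank one by Eisenstein's argument. Let $u=\sum u_jt^j$ be an
element of $A$. Choose a polynomial $P$ over $R$ with $P(u)=0$ and $P'(u)\ne0$,
and let $ct^e$ be the lowest term of $P'(u)$. For $j>e$, expand $P(u)$ around the
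truncation $\sum_{i<j}u_it^i$. The coefficient of $t^{e+j}$ shows that
$cu_j\in V[u_0,\dots,u_{j-1}]$. So all the $u_j$ lie in $V[u_0,\dots,u_e,c^{-1}]$.
Applying this to finitely many generators of $A$, we find that $K=V'=V[a^{-1}]$
for some nonzero $a\in V$. Every nonzero prime of $V$ contains $a$, so their
intersection is a prime of height one. Let $V_1$ be the localization of $V$ at
this prime. We will show that $A\subset V_1[[t]]$, which contradicts $V'=K$.

For this we may enlarge $K$ to a complete algebraically closed field, extending
the rank one valuation. We use the notation of Lemma~\ref{l:disc} for this valued
field. Fix $\pi\in K$ with $0<|\pi|<1$. The substitution $t=\pi\tau$ embeds $R$
in $T^+$ and $A$ in $K[[\tau]]$. By Lemma~\ref{l:valuations} and base change, the
subfield of $\LS K\tau$ generated by $E$ and $A$ is unramified over every
valuation ring of $E$ containing $T^+$. Lemma~\ref{l:disc} gives $A\subset E$.
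Since $A$ is integral over $R$, it lies in $T\cap\cO=T^\circ$. This means that
$|u_j\pi^j|\le1$ for every $u\in A$ and every $j$. Letting $|\pi|$ tend to $1$,
we get $|u_j|\le1$, as required.
\end{proof}

\section{Irreducible components of arc fibers}

In this last section, $k$ is algebraically closed of characteristic zero. Given
finitely many closed subschemes $Z_i\subset Y$, let $N(\beta)$ be as in
Theorem~\ref{D}.

\begin{theorem}\label{t:components}
If the fibers of $f\colon X\to Y$ have dimension at most $r$, then there are
closed subschemes $Z_i\subset Y$ and a constant $C$ such that the fiber $F$ over
any geometric arc $\beta$ is a union of at most $C(1+N(\beta))^r$ irreducible
subsets.
\end{theorem}

\begin{example}
Let $f\colon\A^{r+1}\to\A^1$ be given by $x_0\cdots x_r$, and let $\beta=t^m$.
The orders of $x_0,\dots,x_r$ along a lift are upper semicontinuous and add up to
$m$, so they are locally constant on $F$. Hence $F$ has at least $\binom{m+r}r$
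components. Since $N(\beta)=O(m)$ for any choice of the $Z_i$, the exponent $r$
is optimal.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:components}]
The assertion is compatible with finite open covers, since closed subschemes of
an open subset of $Y$ extend to $Y$. By Noetherian induction on $X$, we may
assume that $f$ is a dominant morphism of affine varieties, and we only need to
cover those arcs in $F$ whose generic point lies in a dense open set $U\subset X$
of our choice. Put $\rho=\dim X-\dim Y\le r$.

By weak toroidalization \cite[Theorem~1.1]{ADK13}, there are proper birational
morphisms $X'\to X$ and $Y'\to Y$ from smooth varieties, and simple normal
crossing divisors $D'\subset X'$ and $B\subset Y'$, such that $f$ lifts to a
morphism $f'\colon X'\to Y'$ that is toroidal for these divisors. In
characteristic zero, it follows that
$f'^*\Omega_{Y'}(\log B)\to\Omega_{X'}(\log D')$ is injective on every fiber.
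Let $D\subset D'$ be the reduced preimage of $B$. The map factors through
\begin{equation}\label{eq:log}
f'^*\Omega_{Y'}(\log B)\to\Omega_{X'}(\log D),
\end{equation}
which is therefore also injective on every fiber, with corank $\rho$.

Let $Z\subset Y$ be the scheme-theoretic image of $B$. Choose $U$ so that
$X'\to X$ is an isomorphism over $U$, the map $Y'\to Y$ is an isomorphism near
$f(U)$, and $f(U)$ misses $Z$. If some arc in $F$ has its generic point in $U$,
then $\beta$ has a unique lift $\beta'$ to $Y'$, and
$\ord_{\beta'}(B)\le\ord_\beta(Z)<\infty$. By properness, all such arcs come from
the fiber $F'$ of $f'_\infty$ over $\beta'$. It thus suffices to cover $F'$ by at
most $C(1+\ord_{\beta'}(B))^\rho$ irreducible subsets.

Passing to finite affine covers, we may assume that $X'$ and $Y'$ have \'etale
coordinates $x_i$ and $y_j$ in which $D=\{x_1\cdots x_h=0\}$,
$B=\{y_1\cdots y_l=0\}$, and
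\[
y_j=u_j\prod_{i\le h}x_i^{a_{ij}}\qquad(j\le l),
\]
where the $u_j$ are units and each $x_i$ with $i\le h$ occurs in some $y_j$. Put
$b_j=\ord_{\beta'}(y_j)$. We partition $F'$ into sets $F'_c$ according to the
vector $c=(c_1,\dots,c_h)$ of orders of $x_1,\dots,x_h$. If $F'_c$ is nonempty,
then $\sum_ic_ia_{ij}=b_j$ for all $j$, and hence $c_i\le\ord_{\beta'}(B)$.

We first count the nonempty $F'_c$. Let $I=\{i\mid c_i>0\}$, and let $\xi$ be the
special point of an arc in $F'_c$. The residues along the divisors $x_i=0$, for
$i\in I$, give a surjection $\Omega_{X'}(\log D)\otimes k_\xi\to k_\xi^I$. It
maps the image of \eqref{eq:log} onto the span of the vectors
$(a_{ij})_{i\in I}$. So this span has codimension at most $\rho$. For given $I$,
the vector $c$ is therefore determined by a fixed set of at most $\rho$ of its
entries. Hence at most $2^h(1+\ord_{\beta'}(B))^\rho$ of the sets $F'_c$ are
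nonempty.

It remains to bound the number of components of $F'_c$ independently of $c$ and
$\beta'$. Define
\[
\cX_c=\{x_i=t^{c_i}w_i\}\subset X'\times\A^1\times\mathbb G_m^h,
\qquad
\cY_b=\{y_j=t^{b_j}v_j\}\subset Y'\times\A^1\times\mathbb G_m^l,
\]
where $t$ is the coordinate on $\A^1$. These schemes are smooth over $\A^1$, with
relative \'etale coordinates obtained by replacing $x_i$ by $w_i$ for $i\le h$,
and $y_j$ by $v_j$ for $j\le l$. The formulas $v_j=u_j\prod_iw_i^{a_{ij}}$ lift
$f'$ to a morphism $\phi\colon\cX_c\to\cY_b$. Identify $dw_i/w_i$ with
$dx_i/x_i$, and $dv_j/v_j$ with $dy_j/y_j$. The relative cotangent map of $\phi$
then agrees with the pullback of \eqref{eq:log} where $t\ne0$, and hence
everywhere. Thus $\phi$ is smooth.

The arc $\beta'$ lifts to a morphism $\Spec K[[t]]\to\cY_b$ over $\A^1$, and
$F'_c$ is the image of the Greenberg scheme of the smooth $K[[t]]$-scheme
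$\cX_c\times_{\cY_b}\Spec K[[t]]$. This Greenberg scheme is a limit of affine
bundles over the special fiber, so the two have the same number of irreducible
components. The special fiber is a geometric fiber of $\phi|_{t=0}$, a morphism
that depends only on $I$. There are finitely many such morphisms, and the
geometric fibers of each have a bounded number of components by
\cite[(9.7.9)]{EGA}. This completes the proof.
\end{proof}

\end{document}
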